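\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short existence proof for scalar field equations]{A short existence proof for nonlinear scalar field equations with indefinite linear part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\'Ev\'equoz and Weth proved that the asymptotically autonomous equation
\[-\Delta u+a(x)u=f(x,u),\qquad u\in H^1(\R^N),\]
has a nontrivial solution under one-sided exponential bounds on $a$ and $f$, even if $-\Delta+a$ has negative eigenvalues. We give a short proof of their theorem, which also removes two of its hypotheses. The energy estimate comes from taking the maximum, instead of the sum, of two translated ground states. The topological argument uses one descent flow in $H^1(\R^N)$ and Brouwer's fixed point theorem. No generalized Nehari manifold, sharp decay asymptotics or splitting lemma is needed.
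\end{abstract}
\maketitle

\section{Introduction and main result}
This note concerns the equation
\begin{equation}\label{eq:P}
 -\Delta u+a(x)u=f(x,u),\qquad u\in H^1(\R^N),
\end{equation}
with $N\ge2$ and continuous $a$ and $f$. We assume that it becomes autonomous at infinity:
\begin{itemize}
\item[(A1)] As $|x|\to\infty$, we have $a(x)\to a_\infty>0$, and $f(x,u)\to f_\infty(u)$ locally uniformly in $u$.
\end{itemize}
Let $F(x,\cdot)$ and $F_\infty$ be the primitives of $f(x,\cdot)$ and $f_\infty$ which vanish at $0$. The energy of \eqref{eq:P} is
\[J(u)=\frac12\int_{\R^N}\bigl(|\nabla u|^2+a(x)u^2\bigr)\,dx-\int_{\R^N}F(x,u)\,dx.\]
It lacks compactness because solutions of the limit problem
\begin{equation}\label{eq:Pinf}
 -\Delta u+a_\infty u=f_\infty(u),\qquad u\in H^1(\R^N),
\end{equation}
can escape to infinity, and \eqref{eq:P} may have no ground state. For $a\equiv1$ and $f=q(x)|u|^{p-2}u$, Bahri and Li \cite{BaLi} (see also \cite{BaLions}) overcame this by working between the least energy $c_\infty$ of \eqref{eq:Pinf} and $2c_\infty$. Their tools were a barycenter map and test functions with two distant bumps. \'Ev\'equoz and Weth \cite{EW} extended the result to operators $-\Delta+a$ with negative eigenvalues and to general nonlinearities. Our purpose is to give a simpler proof of their theorem. We use the following of their conditions.
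\begin{itemize}
\item[(F1)] $|f(x,u)|\le C_0(1+|u|^{p-1})$ on $\R^N\times\R$, where $p>2$, and $p<\frac{2N}{N-2}$ if $N\ge3$.
\item[(F2)] $f(x,u)/u\to0$ as $u\to0$, uniformly in $x$.
\item[(F3)] $F(x,u)/u^2\to\infty$ as $|u|\to\infty$, uniformly in $x$.
\item[(F4)] For each $x$, both $f(x,u)/|u|$ and $f_\infty(u)/|u|$ are strictly increasing functions of $u\ne0$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $N\ge2$, let (A1) and (F1)--(F4) hold, and let $0\notin\sigma(-\Delta+a)$. Assume that $f_\infty$ is odd and that the positive solution of \eqref{eq:Pinf} is unique up to translations. Assume also that, for some $C_1,C_2\ge0$ and $\alpha>2$,
\begin{equation}\label{eq:onesided}
\begin{aligned}
 a(x)&\le a_\infty+C_1e^{-\alpha\sqrt{a_\infty}|x|},\\
 F(x,u)&\ge F_\infty(u)-C_2e^{-\alpha\sqrt{a_\infty}|x|}(u^2+u^p)
\end{aligned}
\end{equation}
whenever $x\in\R^N$ and $u>0$. Then \eqref{eq:P} has a nontrivial solution.
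\end{thm}

This contains \cite[Theorem 1.1]{EW}, which has two further hypotheses: that $f(x,u)=o(|u|^{1+\nu})$ as $u\to0$ for some $\nu>0$, and that $f_\infty(u)/u^{1+\theta}$ decreases on $(0,\infty)$ for some $\theta>0$. We do not discuss the second result of \cite{EW}, which concerns ground states under different assumptions.

We know of no proof of the indefinite theorem other than the one in \cite{EW}. Later work on related definite problems, such as \cite{CM,MP}, retains a Nehari constraint, a splitting lemma and precise decay estimates. Our proof differs in three respects.

First, our test functions are maxima of two bumps. For the energy $J_\infty$ of \eqref{eq:Pinf}, the classical identity
\begin{equation}\label{eq:lattice}
 J_\infty(\max\{u,v\})=J_\infty(u)+J_\infty(v)-J_\infty(\min\{u,v\})
\end{equation}
gives the interaction exactly. The minimum of two distant bumps is uniformly small, so its energy is positive and easy to bound from below. We therefore need no expansion of the nonlinearity, no exact asymptotics of the ground state and no asymptotics of convolutions. This is why the two hypotheses can be dropped.

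Second, we work in the whole space $H^1(\R^N)$. If there is no nontrivial solution, then $J$ has a global descent flow. Brouwer's theorem yields flow lines which start with barycenter zero and stay just above the level $c_\infty$ forever, and this is contradictory. The argument replaces the generalized Nehari manifold, the estimates for the projection onto it, Ekeland's principle and the minimax theorem, and it needs no case distinction.

Third, below $2c_\infty$ there is room for only one bump, and the barycenter only requires convergence in $L^p$. So Lions' lemma can replace the decomposition of Palais--Smale sequences and the nonlinear splitting property behind it.

Several ideas are taken from earlier work. The overall strategy is that of \cite{BaLi}. Controlling the negative space through the convexity of $F$ and the decay of eigenfunctions comes from \cite{EW}, and the two centers are placed as in \cite{MP}. Pointwise maxima of bumps also occur in the multibump construction of Cerami, Passaseo and Solimini \cite{CPS}. Linking with a small sphere in the positive space is the device of Rabinowitz \cite{R}, and the flow is of Cerami type, as in \cite{BBF}. Lemma~\ref{lem:cerami} is a weak form of the compactness results in \cite{BC,BaLions}, and its boundedness argument follows \cite{Je,SW}.

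Section~\ref{sec:prelim} states the three standard results that we quote, all of which are also quoted in \cite{EW}, and collects some elementary facts. Section~\ref{sec:exist} contains the estimates and the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
The hypotheses of Theorem~\ref{thm:main} are in force from now on. Rescaling $x$, we may assume that $a_\infty=1$. We write $E=H^1(\R^N)$ and $(y*u)(x)=u(x-y)$. Integrals are over $\R^N$ unless indicated otherwise. Note that $f_\infty$ also satisfies (F1)--(F4). Put
\[\mM_\infty=\{u\in E\setminus\{0\}:J_\infty'(u)u=0\},\qquad c_\infty=\inf_{\mM_\infty}J_\infty.\]
We use the following known results.
\begin{itemize}
\item[(R1)] The essential spectrum of $-\Delta+a$ is $[1,\infty)$. An eigenfunction with eigenvalue $\lambda<0$ is bounded in modulus by $C_\mu e^{-\mu|x|}$ for each $0<\mu<\sqrt{1-\lambda}$. See \cite[Theorems 3.15 and 3.19]{St}.
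\item[(R2)] The infimum $c_\infty$ is positive and is attained at a solution of \eqref{eq:Pinf}; see \cite{SW,SW2}. Moreover, \eqref{eq:Pinf} has a positive $C^2$ solution $u_\infty(x)=\omega(|x|)$ with $\omega$ decreasing to $0$; see \cite{BL} for $N\ge3$ and \cite{BGK} for $N=2$.
\item[(R3)] If $(u_k)$ is bounded in $E$ and $u_k\not\to0$ in $L^p$, then there are $x_k\in\R^N$ such that $u_k(\cdot+x_k)\weak w\ne0$ in $E$ along a subsequence. This is Lions' lemma \cite[Lemma I.1]{Li}.
\end{itemize}

By (R1), the eigenfunctions with negative eigenvalues span a finite-dimensional space $E^-$, possibly $\{0\}$. Choose an $L^2$-orthonormal basis of eigenfunctions $e_1,\dots,e_n$, with eigenvalues $\lambda_1,\dots,\lambda_n$. By (R1) we can fix $\kappa$ such that
\begin{equation}\label{eq:kappa}
 1<\kappa<\frac\alpha2,\qquad \int e^{\kappa|x|}|e_i|\,dx<\infty\quad(i=1,\dots,n).
\end{equation}
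For $u\in E$ let $u^-=\sum_i(\int ue_i)e_i$ and $u^+=u-u^-$, and let $E^+=\{u\in E:u^-=0\}$. Since $e_i\in L^{p/(p-1)}$,
\begin{equation}\label{eq:proj}
 u_k\weak0\text{ in }L^p\quad\Longrightarrow\quad u_k^-\to0\text{ in }E.
\end{equation}
As $0\notin\sigma(-\Delta+a)$, there is an equivalent Hilbert norm on $E$ for which $E^+\perp E^-$ and
\[J(u)=\frac12\|u^+\|^2-\frac12\|u^-\|^2-\int F(x,u)\,dx.\]

\subsection{Energy functional and barycenter}
By (F1) and (F2), for each $\eps>0$ we have $|f(x,u)|\le\eps|u|+C_\eps|u|^{p-1}$. Hence $J\in C^1(E)$, its critical points are the solutions of \eqref{eq:P}, and we can fix $\rho>0$ with
\begin{equation}\label{eq:rho}
 J(u)\ge\tfrac14\|u\|^2\qquad\text{for }u\in E^+,\ \|u\|\le\rho.
\end{equation}
Let $G(x,u)=\frac12f(x,u)u-F(x,u)$, and define $G_\infty$ likewise. Then
\begin{equation}\label{eq:G}
 J(u)-\tfrac12J'(u)u=\int G(x,u)\,dx.
\end{equation}

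\begin{lem}\label{lem:basic}
The function $F(x,\cdot)$ is convex, and for each $\eps>0$,
\begin{equation}\label{eq:growth}
 0\le F(x,u),\,G(x,u)\le\eps u^2+C_\eps|u|^p.
\end{equation}
Moreover,
\begin{equation}\label{eq:ray}
 J(tu)\le J(u)+\tfrac12(t^2-1)J'(u)u\qquad\text{for }u\in E,\ t\ge0.
\end{equation}
The same statements hold for $F_\infty$, $G_\infty$ and $J_\infty$.
\end{lem}
\begin{proof}
By (F2) and (F4), $f(x,u)/u$ is positive and increases with $|u|$ on each half-line. So $f(x,\cdot)$ is increasing, and $F(x,\cdot)$ is convex and nonnegative. For the same reason, the derivative of $t\mapsto\frac{t^2}2f(x,u)u-F(x,tu)$ has the sign of $1-t$ when $t>0$ and $u\neq0$. Thus
\[\tfrac{t^2}2f(x,u)u-F(x,tu)\le G(x,u)\qquad\text{for }t\ge0.\]
Taking $t=0$ gives $G\ge0$, and \eqref{eq:growth} follows because $F+G=\frac12fu$. Integrating the inequality and using \eqref{eq:G} gives \eqref{eq:ray}.
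\end{proof}

The oddness and uniqueness hypotheses enter only through the next lemma.

\begin{lem}\label{lem:gap}
We have $J_\infty(u_\infty)=c_\infty$. Every nontrivial solution $w$ of \eqref{eq:Pinf} satisfies $J_\infty(w)=c_\infty$ or $J_\infty(w)\ge2c_\infty$.
\end{lem}
\begin{proof}
If $w$ changes sign, then $\max\{w,0\}$ and $\min\{w,0\}$ lie in $\mM_\infty$, so $J_\infty(w)\ge2c_\infty$. Otherwise $|w|$ is a positive solution, by oddness and the strong maximum principle, so $J_\infty(w)=J_\infty(u_\infty)$ by uniqueness. The minimizer in (R2) falls under the second case. Hence $J_\infty(u_\infty)=c_\infty$.
\end{proof}

We use an unnormalized barycenter which ignores the component in $E^-$:
\[\beta:E\to\R^N,\qquad\beta(u)=\int\frac{x}{|x|}\,|u^+|^p\,dx.\]
It is Lipschitz continuous on bounded sets. Let $u_k,w\in E$ and $|x_k|\to\infty$. Then \eqref{eq:proj} and dominated convergence show that
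\begin{equation}\label{eq:beta}
 \|u_k-x_k*w\|_{L^p}\to0\quad\Longrightarrow\quad\beta(u_k)=\|w\|_{L^p}^p\frac{x_k}{|x_k|}+o(1).
\end{equation}

\section{Existence of a nontrivial solution}\label{sec:exist}
We first estimate the energy of the test functions and describe almost critical sequences below $2c_\infty$. The topological argument follows.

\subsection{Asymptotic estimates}
All we need to know about the decay of $u_\infty$ is that it is not too fast.

\begin{lem}\label{lem:decay}
There is $C>0$ such that $\omega(r)\le Ce^{\kappa d}\,\omega(r+d)$ for all $r,d\ge0$.
\end{lem}
\begin{proof}
The function $\psi=-\omega'/\omega$ is continuous on $[0,\infty)$. At points $r>0$ where $\psi\ge\kappa$, the equation gives
\[\psi'=\psi^2-\frac{N-1}r\psi-1+\frac{f_\infty(\omega)}\omega\ge\Bigl(1-\frac1{\kappa^2}-\frac{N-1}r\Bigr)\psi^2.\]
Choose $r_0$ at which the last bracket is positive. If $\psi\ge\kappa$ at some point of $[r_0,\infty)$, then $\psi$ blows up at a finite radius, which is impossible. So $\psi<\kappa$ on $[r_0,\infty)$, and $\omega(r)/\omega(r+d)=\exp\int_r^{r+d}\psi\le Ce^{\kappa d}$.
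\end{proof}

Let $\varphi(s)=J_\infty(su_\infty)$ for $s\ge0$. Then $\varphi(0)=0$, and $\varphi\le c_\infty$ by \eqref{eq:ray} and Lemma~\ref{lem:gap}. Also, $\varphi(s)\to-\infty$ as $s\to\infty$, by (F3) and Fatou's lemma. We fix $0<s_0<M$ such that
\begin{equation}\label{eq:M}
 \varphi\le\tfrac12c_\infty\ \text{ on }[0,s_0],\qquad\varphi\le-2c_\infty\ \text{ on }[\tfrac M2,\infty).
\end{equation}

\begin{lem}[Energy estimate]\label{lem:energy}
Let $0<\eps<c_\infty/2$. The following holds for all sufficiently large $R$. If $|y|,|z|\ge R$, $|y-z|=2R$, $s,t\in[0,M]$ and
\[w=\max\{s\,(y*u_\infty),\,t\,(z*u_\infty)\},\]
then
\[J(w+h)+\tfrac14\|h\|^2<\min\{\varphi(s)+\varphi(t)+\eps,\ 2c_\infty\}\qquad\text{for all }h\in E^-.\]
\end{lem}
\begin{proof}
The constants $C,c>0$ below do not depend on $R,y,z,s,t,h$. Since $|x-y|+|x|\ge R$, Lemma~\ref{lem:decay} gives $\omega(|x-y|)\le Ce^{\kappa|x|}\omega(R)$, and likewise for $z$. Thus
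\[0\le w\le C,\qquad w(x)\le Ce^{\kappa|x|}\omega(R),\qquad |f(x,w)|\le Cw.\]
Now \eqref{eq:onesided} and \eqref{eq:kappa} yield
\begin{gather*}
 J(w)-J_\infty(w)\le C\int e^{-\alpha|x|}w^2\,dx\le C\omega(R)^2,\\
 |J'(w)e_i|=\Bigl|\int\bigl(\lambda_iw-f(x,w)\bigr)e_i\,dx\Bigr|\le C\omega(R).
\end{gather*}
In particular, $J'(w)h\le C\omega(R)\|h\|$. By the convexity of $F(x,\cdot)$ and Young's inequality,
\begin{equation}\label{eq:loss}
 J(w+h)\le J(w)+J'(w)h-\tfrac12\|h\|^2\le J_\infty(w)+C\omega(R)^2-\tfrac14\|h\|^2.
\end{equation}

Next let $m=\min\{s\,(y*u_\infty),\,t\,(z*u_\infty)\}$. Every point is at distance at least $R$ from $y$ or from $z$, so $0\le m\le M\omega(R)$. By (F2), $F_\infty(m)\le\frac14m^2$ if $R$ is large. Let $Z$ be the solid cylinder with center $\frac{y+z}2$, axis parallel to $y-z$, length $2$ and radius $\sqrt R$. Its volume is $cR^{(N-1)/2}$. For $x\in Z$,
\[|x-y|^2,\ |x-z|^2\le(R+1)^2+R\le(R+2)^2.\]
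Hence $m\ge\min\{s,t\}\,\omega(R+2)\ge c\min\{s,t\}\,\omega(R)$ on $Z$, by Lemma~\ref{lem:decay}. It follows that
\begin{equation}\label{eq:gain}
 J_\infty(m)\ge\frac14\int_Zm^2\,dx\ge c\min\{s,t\}^2R^{\frac{N-1}2}\omega(R)^2.
\end{equation}

By \eqref{eq:lattice}, $J_\infty(w)=\varphi(s)+\varphi(t)-J_\infty(m)$. Together with \eqref{eq:loss} and \eqref{eq:gain}, this gives
\[J(w+h)+\tfrac14\|h\|^2\le\varphi(s)+\varphi(t)+\bigl(C-c\min\{s,t\}^2R^{\frac{N-1}2}\bigr)\omega(R)^2.\]
Since $N\ge2$, for large $R$ we have $C\omega(R)^2<\eps$ and $cs_0^2R^{(N-1)/2}>C$. The right-hand side is then less than $\varphi(s)+\varphi(t)+\eps$. If $\min\{s,t\}\le s_0$, this number is at most $\frac32c_\infty+\eps<2c_\infty$. If $\min\{s,t\}>s_0$, the right-hand side is less than $\varphi(s)+\varphi(t)\le2c_\infty$.
\end{proof}

We measure how far $u$ is from being critical by
\[D(u)=\|u\|\,\|J'(u)\|.\]

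\begin{lem}\label{lem:cerami}
Suppose that \eqref{eq:P} has only the trivial solution. If $D(u_k)\to0$ and $J(u_k)\to b\in(0,2c_\infty)$, then $(u_k)$ is bounded, $b=c_\infty$, and $\beta(u_k)\not\to0$.
\end{lem}
\begin{proof}
We pass to subsequences without comment. Suppose that $\|u_k\|\to\infty$, and let $v_k=u_k/\|u_k\|$. If $v_k(\cdot+x_k)\weak v\ne0$ for some points $x_k$, then (F3) and Fatou's lemma give $\|u_k\|^{-2}\int F(x,u_k)\,dx\to\infty$, which contradicts $J(u_k)\to b$. So $v_k\to0$ in $L^p$ by (R3). By \eqref{eq:proj} and \eqref{eq:growth}, $J(tv_k)\to t^2/2$ for every $t>0$. But \eqref{eq:ray}, applied to $u_k$, gives $J(tv_k)\le b+o(1)$. This is a contradiction for large $t$, so $(u_k)$ is bounded.

Since $b>0$, the norms $\|u_k\|$ stay away from $0$. Hence $J'(u_k)\to0$, and $\int G(x,u_k)\,dx\to b$ by \eqref{eq:G}. Every weak limit point of $(u_k)$ solves \eqref{eq:P}, so $u_k\weak0$. On the other hand, $u_k\not\to0$ in $L^p$ by \eqref{eq:growth}. So (R3) gives points $x_k$ with $u_k(\cdot+x_k)\weak w\ne0$, and necessarily $|x_k|\to\infty$. This convergence also holds in $L^p_{\rm loc}$ and almost everywhere. By (A1) and (F1), $w$ therefore solves \eqref{eq:Pinf}, and
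\begin{equation}\label{eq:local}
 \lim_{r\to\infty}\lim_{k\to\infty}\int_{|x-x_k|<r}G(x,u_k)\,dx=\int G_\infty(w)\,dx=J_\infty(w)\ge c_\infty.
\end{equation}

We claim that $z_k=u_k-x_k*w$ tends to $0$ in $L^p$. If not, then $z_k(\cdot+x_k')\weak w'\ne0$ for some points $x_k'$. Since $z_k(\cdot+x_k)\weak0$, we have $|x_k-x_k'|\to\infty$, and so $u_k(\cdot+x_k')\weak w'$. Thus \eqref{eq:local} also holds for $x_k'$ and $w'$. For fixed $r$ the two balls are eventually disjoint, and $G\ge0$. Hence $b\ge2c_\infty$, a contradiction.

By the claim and \eqref{eq:growth}, for every $\eps>0$,
\[\limsup_{k\to\infty}\int_{|x-x_k|\ge r}G(x,u_k)\,dx\le\eps\sup_k\|u_k\|_{L^2}^2+C_\eps\int_{|x|\ge r}|w|^p\,dx.\]
Letting $r\to\infty$ and then $\eps\to0$, we obtain $b=J_\infty(w)$ from \eqref{eq:local}. So $b=c_\infty$ by Lemma~\ref{lem:gap}. Finally, \eqref{eq:beta} gives $|\beta(u_k)|\to\|w\|_{L^p}^p>0$ along our subsequence.
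\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that \eqref{eq:P} has only the trivial solution.

\medskip
\noindent\textbf{Step 1: The flow.}
Since $J'\ne0$ on $E\setminus\{0\}$, normalizing a pseudo-gradient field \cite[Lemma 2.2]{Wi} gives a locally Lipschitz map $X:E\setminus\{0\}\to E$ with $\|X(u)\|=1$ and $J'(u)X(u)\ge\frac12\|J'(u)\|$. Let $\eta(\tau,u)$ solve
\[\partial_\tau\eta=-\|\eta\|X(\eta),\qquad\eta(0,u)=u.\]
For $\tau\ge0$ we have
\begin{equation}\label{eq:flow}
 e^{-\tau}\|u\|\le\|\eta(\tau,u)\|\le e^\tau\|u\|,\qquad\partial_\tau J(\eta)\le-\tfrac12D(\eta).
\end{equation}
By the bounds on the norm, the flow exists for all $\tau\ge0$, and setting $\eta(\tau,0)=0$ makes it continuous on $[0,\infty)\times E$. Let
\[\ell(u)=\lim_{\tau\to\infty}J(\eta(\tau,u))\in[-\infty,J(u)].\]
If $\ell(u)$ is finite, then $D(\eta(\tau_k,u))\to0$ for some $\tau_k\to\infty$, by \eqref{eq:flow}. So Lemma~\ref{lem:cerami} shows that
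\begin{equation}\label{eq:ell}
 0<\ell(u)<2c_\infty\quad\Longrightarrow\quad\ell(u)=c_\infty.
\end{equation}
Let $0<\eps<c_\infty/2$. In Steps 2 and 3 we find $u\in E$ with
\begin{equation}\label{eq:goal}
 \beta(u)=0,\qquad J(u)<c_\infty+\eps,\qquad\ell(u)=c_\infty.
\end{equation}

\medskip
\noindent\textbf{Step 2: The test functions.}
Take $R$ large and $y\in\R^N$ with $|y|=R$. For $\xi\in\R^N$ with $0<|\xi|\le1$, put
\[z_\xi=y+2R\frac\xi{|\xi|},\qquad w_\xi=\max\bigl\{(1-|\xi|)\,(y*u_\infty),\ |\xi|\,(z_\xi*u_\infty)\bigr\},\]
and put $w_0=y*u_\infty$. The map $\xi\mapsto w_\xi\in E$ is continuous, since $u\mapsto|u|$ is continuous on $E$. Let $L=M\max_\xi\|w_\xi^-\|+\sqrt{8c_\infty}$, and define
\begin{gather*}
 P=\{\xi\in\R^N:|\xi|\le1\}\times[0,M]\times\{h\in E^-:\|h\|\le L\},\\
 \gamma:P\to E,\qquad\gamma(\xi,t,h)=tw_\xi^++h=tw_\xi+(h-tw_\xi^-).
\end{gather*}
If $E^-=\{0\}$, the third factor is omitted throughout. For large $R$, the following hold at every $q=(\xi,t,h)\in P$.
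\begin{itemize}
\item[(a)] $J(\gamma(q))<2c_\infty$.
\item[(b)] If $|\xi|=1$, then $J(\gamma(q))<c_\infty+\eps$ and $\beta(\gamma(q))\cdot\xi\ge0$.
\item[(c)] If $t\in\{0,M\}$ or $\|h\|=L$, then $J(\gamma(q))\le0$.
\item[(d)] $M\|w_\xi^+\|>\rho$.
\end{itemize}
Indeed, $|z_\xi|\ge R$ and $|y-z_\xi|=2R$, so Lemma~\ref{lem:energy} applies to $tw_\xi$, with coefficients $t(1-|\xi|)$ and $t|\xi|$. It gives (a), the first part of (b), and (c) for $\|h\|=L$. For $t=0$ we have $J(h)\le0$. For $t=M$, one coefficient is at least $M/2$, so $J(\gamma(q))<-c_\infty+\eps<0$ by \eqref{eq:M}. This completes (c), and with $h=0$ it gives (d), in view of \eqref{eq:rho}. Finally, if $|\xi|=1$, then $\beta(\gamma(q))=t^p\beta(z_\xi*u_\infty)$ and $z_\xi\cdot\xi\ge R\ge|z_\xi|/3$. So the second part of (b) follows from \eqref{eq:beta}. We now fix $R$.

\medskip
\noindent\textbf{Step 3: Proof of \eqref{eq:goal}.}
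For $K>0$, consider the set of all $q\in P$ with
\[J\bigl(\eta(K\dist(q,\partial P),\gamma(q))\bigr)<c_\infty+\eps.\]
These sets are open in $P$ and increase with $K$. They contain $\partial P$ by (b) and (c). They cover the interior of $P$, because $\ell(\gamma(q))\le c_\infty$ by (a) and \eqref{eq:ell}. As $P$ is compact, one of them equals $P$. For this $K$, the continuous map $g(q)=\eta(K\dist(q,\partial P),\gamma(q))$ satisfies
\[J\circ g<c_\infty+\eps\ \text{ on }P,\qquad g=\gamma\ \text{ on }\partial P.\]

For $k\in\N$ let $g_k(q)=\eta\bigl(k\max\{J(g(q)),0\},\,g(q)\bigr)$, and define
\[\Phi_k:P\to\R^N\times\R\times E^-,\qquad\Phi_k(q)=\bigl(\beta(g(q)),\ \|g_k(q)^+\|-\rho,\ g_k(q)^-\bigr).\]
On the faces listed in (c) we have $g_k=g=\gamma$. So the second component of $\Phi_k$ is negative for $t=0$ and, by (d), positive for $t=M$. The third equals $h$ when $\|h\|=L$. By (b), the first has nonnegative scalar product with $\xi$ when $|\xi|=1$.

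These Poincar\'e--Miranda conditions force $\Phi_k$ to vanish somewhere. To see this, let $\Pi$ be the nearest-point projection onto $P$. By Brouwer's theorem, the map $q\mapsto\Pi(q-\Phi_k(q))$ has a fixed point $q_k$. The set $P$ is a product of balls, and $\Pi$ acts on each factor separately. If a component of $\Phi_k(q_k)$ were nonzero, the corresponding component of $q_k$ would lie on the boundary of its ball, and that component of $\Phi_k(q_k)$ would be a positive multiple of the inner normal. We have just excluded this. Hence $\Phi_k(q_k)=0$.

Thus $\beta(g(q_k))=0$, and $g_k(q_k)$ is an element of $E^+$ of norm $\rho$. With $\delta=\rho^2/4$, \eqref{eq:rho} gives $J(g(q_k))\ge J(g_k(q_k))\ge\delta$. So the flow time in the definition of $g_k(q_k)$ is at least $k\delta$, and
\[J\bigl(\eta(\tau,g(q_k))\bigr)\ge\delta\qquad\text{for }0\le\tau\le k\delta.\]
Let $q$ be a limit point of $(q_k)$, and let $u=g(q)$. Then $\beta(u)=0$ and $\delta\le\ell(u)\le J(u)<c_\infty+\eps$. By \eqref{eq:ell}, $\ell(u)=c_\infty$. This proves \eqref{eq:goal}.

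\medskip
\noindent\textbf{Step 4: Conclusion.}
For large $k$, let $u_k$ satisfy \eqref{eq:goal} with $\eps=k^{-2}$. Along the flow line of $u_k$, the energy stays in $[c_\infty,c_\infty+k^{-2}]$. By \eqref{eq:flow},
\[\int_0^{1/k}D(\eta(\tau,u_k))\,d\tau\le2k^{-2}.\]
So there is $\tau_k\in[0,1/k]$ such that $v_k=\eta(\tau_k,u_k)$ satisfies $D(v_k)\le2/k$. Also $J(v_k)\to c_\infty$. By Lemma~\ref{lem:cerami}, $(v_k)$ is bounded and $\beta(v_k)\not\to0$. However, \eqref{eq:flow} gives
\[\|v_k-u_k\|\le\int_0^{\tau_k}\|\eta(\tau,u_k)\|\,d\tau\le\tau_ke^{\tau_k}\|v_k\|\to0.\]
Since $\beta(u_k)=0$ and $\beta$ is Lipschitz continuous on bounded sets, it follows that $\beta(v_k)\to0$. This contradiction proves Theorem~\ref{thm:main}.\qed

\end{document}
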